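\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\newcommand{\mB}{m_{\rm B}}
\newcommand{\mF}{m_{\rm F}}
\newcommand{\gB}{g_{\rm BB}}
\newcommand{\gF}{g_{\rm BF}}
\newcommand{\VB}{V_{\rm B}}
\newcommand{\VF}{V_{\rm F}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Exact Ground States of Bose--Fermi Mixtures\\ in a One-Dimensional Optical Lattice and Their Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
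\maketitle

\begin{abstract}
We consider the mean field equations of a Bose--Fermi mixture in an elliptic function potential on a ring with any number of wells. Among their exact solutions we single out states which obey the Pauli principle: a dnoidal condensate coupled to a Fermi sea of Lam\'e functions. For one fermion per well we prove that this state is the unique global minimizer of the energy, and is nonlinearly stable, when the boson-boson repulsion exceeds an explicit value. Below a second explicit value it is exponentially unstable. For a dense enough condensate on a given ring the second value is the exact threshold, so the condition obtained is necessary and sufficient. At every other positive filling the states are unstable on long rings. The proofs rest on a sum rule for Hill's operator.
\end{abstract}

\section{Introduction}

In a cold mixture of bosons and fermions each species acts on the other as a deformable potential. In one dimension this produces soliton trains \cite{karpiuk} and density waves of Peierls type \cite{miyakawa}, and an optical lattice gives a way of controlling them. The usual mean field description couples a Gross--Pitaevskii equation to one Schr\"odinger equation for each fermion. Its ground states in a lattice have been studied numerically, for instance in \cite{gagge}.

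Periodic waves of this model without a lattice were found in \cite{bpv}. Kostov, Gerdjikov and Valchev \cite{kgv} obtained two families of stationary solutions in the potential $V_0\sn^2(\alpha x,k)$, and treated two different lattices in \cite{kgv2}. The stationary problem is in general not integrable \cite{cg}. Two questions are left open in \cite{kgv}. First, the fermionic orbitals are not required to be orthonormal, and in the trivial phase examples at most three of them are linearly independent. Second, the linearized equations are written down, but stability is not decided. The positivity arguments used for repulsive condensates \cite{bcdk,deco} do not carry over, because the fermions do not interact with each other and the matrix of coupling constants is indefinite. Orthonormality is also a real restriction: on the line, the focusing cubic system with equal couplings has no orthonormal solution with two or more components \cite{cglw}.

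The role of the Lam\'e potential is suggested by solid state theory. Belokolos \cite{belokolos} showed that a one-gap potential solves the Peierls--Fr\"ohlich problem for an infinite conductor, and the discrete model is treated in \cite{krichever}. Lam\'e potentials also optimize a periodic Lieb--Thirring inequality \cite{fgl}, and the dnoidal wave minimizes the focusing cubic energy on a single period \cite{glt}. These results do not cover a mixture. We shall need a version of Belokolos' variational principle for a finite ring, with a remainder term. We derive it from a sum rule with nonnegative terms, a strategy familiar from \cite{ks}.

The purpose of this paper is to answer both questions for a class of exact solutions with arbitrarily many fermions, and to show when these solutions have the lowest energy among \emph{all} states. Section~\ref{s2} contains the equations. In Section~\ref{s3} we construct the solutions and state the results. The sum rule is derived in Section~\ref{s4} and applied to the energy in Section~\ref{s5}. Examples and limiting cases are collected in Section~\ref{s6}. Section~\ref{s7} deals with stability and instability, and Section~\ref{s8} with conclusions.

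\section{Basic equations}\label{s2}

After absorbing $\hbar$ into the time, the equations of \cite{kgv,kgv2} read
\begin{gather}
i\Psi^b_t+\frac{1}{2\mB}\Psi^b_{xx}-\VB\sn^2(\alpha x,k)\Psi^b-\gB|\Psi^b|^2\Psi^b-\gF\rho_f\Psi^b=0,\label{eb}\\
i\Psi^f_{j,t}+\frac{1}{2\mF}\Psi^f_{j,xx}-\VF\sn^2(\alpha x,k)\Psi^f_j-\gF|\Psi^b|^2\Psi^f_j=0,\label{ef}
\end{gather}
where $j=1,\dots,N_f$ and $\rho_f=\sum_j|\Psi^f_j|^2$. The model of \cite{kgv} is the case $\VB=\VF=V_0$. We assume $\alpha>0$, $0<k<1$ and $\gF\neq0$. The complete elliptic integrals are denoted by $K$, $E$ and $K'$.

The lattice has period $\ell=2K/\alpha$. We work on a ring of $M\ge1$ wells, of length $L=M\ell$, with periodic boundary conditions. Integrals are taken over the ring and $\|\cdot\|$ is the $L^2$ norm. A state of class $H^1$ is called \emph{admissible} if
\[
\|\Psi^b\|^2=N_b>0,\qquad \langle\Psi^f_i,\Psi^f_j\rangle=\delta_{ij}.
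\]
The second condition is the Pauli principle. The energy is
\[
\cE=\int\Big[\frac{|\Psi^b_x|^2}{2\mB}+\sum_j\frac{|\Psi^f_{j,x}|^2}{2\mF}
+\big(\VB|\Psi^b|^2+\VF\rho_f\big)\sn^2(\alpha x,k)+\frac{\gB}{2}|\Psi^b|^4+\gF|\Psi^b|^2\rho_f\Big]dx .
\]
A \emph{ground state} is a minimizer of $\cE$ among admissible states.

The flow conserves $\cE$, $\|\Psi^b\|$ and all products $\langle\Psi_i^f,\Psi_j^f\rangle$. It is globally well posed in $H^1$, since $H^1$ is an algebra and the conserved quantities bound the $H^1$ norm by the Gagliardo--Nirenberg inequality. The symmetry group $U(1)\times U(N_f)$ changes the phase of the condensate and mixes the orbitals. A stationary state is \emph{orbitally stable} if all solutions starting close enough to its group orbit in $H^1$ stay arbitrarily close to it for all times. The perturbations need not have the period of the lattice.

\section{Stationary solutions with orthonormal orbitals}\label{s3}

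Consider the one-gap Lam\'e operator $H=-\partial_x^2+U_*$, $U_*=2\alpha^2k^2\sn^2(\alpha x,k)$, and put
\begin{gather*}
\mu(x)=\alpha^2\big(k^2+\dn^2(\alpha x,k)\big),\qquad c=\alpha^2(k^2+E/K),\\
R(\lambda)=(\lambda-\alpha^2k^2)(\lambda-\alpha^2)(\lambda-\alpha^2-\alpha^2k^2).
\end{gather*}
The number $c$ is the mean value of $\mu$. We recall some classical facts \cite{ww,mw,fgl}. The spectrum of $H$ on the line is $[\alpha^2k^2,\alpha^2]\cup[\alpha^2(1+k^2),\infty)$, and $c$ lies in the gap. The eigenfunctions at the three edges are $\dn$, $\cn$ and $\sn$. Inside the bands the Bloch solutions are
\begin{equation}\label{bloch}
\varphi^\pm(x,\lambda)=\sqrt{\frac{\mu(x)-\lambda}{L(c-\lambda)}}\,
\exp\Big(\pm i\int_0^x\frac{\sqrt{R(\lambda)}\,dx'}{|\mu(x')-\lambda|}\Big).
\end{equation}
Their quasimomentum $p$ satisfies $dp/d\lambda=|\lambda-c|/(2\sqrt R)$. It vanishes at $\lambda=\alpha^2k^2$ and equals $\pi/\ell$ at both ends of the gap.

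The eigenvalues $\lambda_1^*<\lambda_2^*\le\lambda_3^*<\cdots$ of $H$ on the ring are given by $pL\in2\pi\mathbb Z$. Exactly $M$ of them lie in the lower band, and
\[
\cZ:=\{n:\lambda_n^*<\lambda_{n+1}^*\}=\{1,3,5,\dots\}\cup\{M\}.
\]
At a double eigenvalue the functions $\varphi^\pm$ are normalized and orthogonal. Indeed, up to sign, $(\lambda'-\lambda)\int\varphi^+(x,\lambda)\varphi^+(x,\lambda')dx$ is the product of $e^{i(p+p')L}-1$ and the Wronskian of the two functions at $x=0$. Both factors are $O(\lambda'-\lambda)$, so $\int(\varphi^+)^2=0$.

We thus have an orthonormal basis $\varphi_j$ with $|\varphi_j|^2=(\mu-\lambda_j^*)/(L(c-\lambda_j^*))$, which holds at the band edges too. For $N\in\cZ$ the density of the lowest $N$ orbitals is
\begin{equation}\label{rho}
\rho_N=\frac NL+s_N(\mu-c)=\mathrm{const}-\frac{s_N}{2}U_*,\qquad
s_N=\frac1L\sum_{j=1}^N\frac1{c-\lambda_j^*}.
\end{equation}

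Now let $N_f=N\in\cZ$ and put
\begin{equation}\label{sol}
\Psi^b=q_0(x)e^{-i\omega_0t},\quad q_0=\sqrt a\,\dn(\alpha x,k),\quad a=\frac{N_bK}{LE},\qquad
\Psi^f_j=\varphi_j(x)e^{-i\omega_jt}.
\end{equation}
This state is admissible. It solves \eqref{eb}, \eqref{ef} when the total potentials felt by the two species are $U_*/2\mB$ and $U_*/2\mF$ up to constants. This means that
\begin{equation}\label{depth}
\VB=k^2\Big(\frac{\alpha^2}{\mB}+\gB a+\gF\alpha^2s_N\Big),\qquad
\VF=k^2\Big(\frac{\alpha^2}{\mF}+\gF a\Big),
\end{equation}
and then
\[
\omega_0=\frac{\alpha^2k^2}{2\mB}+\gB a+\gF\rho_N(0),\qquad \omega_j=\frac{\lambda_j^*}{2\mF}+\gF a .
\]
From now on \eqref{depth} is assumed. With two lattices the masses, couplings and $N_b$ are arbitrary. With a common lattice \eqref{sol} belongs to the first family of \cite{kgv}, whose free constants are here fixed by the Pauli principle; see Example~\ref{ex1}.

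The results are expressed through
\begin{equation}\label{Gb}
\Gamma=s_N\mF\gF^2,\qquad b=\frac{\alpha^2}{\mB a}.
\end{equation}
By \eqref{depth},
\begin{equation}\label{crit}
k^2a\,(\gB+b-\Gamma)=\VB-s_N\mF\gF\VF .
\end{equation}

\begin{theorem}\label{t1}
Let $N_f=M$.
\begin{enumerate}
\item[a)] If $\gB\ge\Gamma$, then \eqref{sol} is the ground state. It is unique up to $U(1)\times U(N_f)$ and orbitally stable.
\item[b)] If $\gB<\Gamma-b$, then \eqref{sol} is not a ground state. The linearized equations have an exponentially growing solution, and \eqref{sol} is orbitally unstable, even under admissible perturbations.
\item[c)] There is $\eta=\eta(M,\alpha,k)>0$ with the following property. Suppose that $M=1$ or $b<4\eta\mF\gF^2$. Then \eqref{sol} is a ground state if and only if $\gB\ge\Gamma-b$. In that case it is unique up to $U(1)\times U(N_f)$ and orbitally stable. If $\VB=\VF=0$, translations must be added to the symmetry group in this statement.
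\end{enumerate}
\end{theorem}

The hypothesis of c) holds as soon as $\mB N_b$ is large enough. It then leaves only two possibilities: \eqref{sol} is the stable ground state, or it is exponentially unstable. The sign of \eqref{crit} decides between them.

\begin{theorem}\label{t2}
Let $N_f=N\in\cZ$ be arbitrary. The conclusion of Theorem~\ref{t1}\,a) holds if $\gB\ge(s_N+t_Ns_M)\mF\gF^2$, where $t_N$ is given by \eqref{tN}. Part b) holds unchanged. If $M\to\infty$ and $N/M\to\nu\in(0,\infty)$, $\nu\ne1$, with $a$, $\alpha$, $k$, the masses and the couplings fixed, then the conclusion of b) holds for all large $M$, whatever the value of $\gB$.
\end{theorem}

\section{Sum rule for the Lam\'e potential}\label{s4}

Let $\cU$ be the set of real $U\in L^2$ on the ring with $\int U=\int U_*$, and let $\cT\subset\cU$ be the circle of translates of $U_*$. Denote by $\lambda_i(U)$ the periodic eigenvalues of $-\partial_x^2+U$. For $N\in\cZ$ put
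\[
\delta_i=\lambda_i(U)-\lambda_i^*,\qquad
\Phi_N(U)=\sum_{i=1}^N\delta_i+\frac{s_N}{4}\big(\|U\|^2-\|U_*\|^2\big).
\]
For $U=U_*+W\in\cU$, formula \eqref{rho} gives
\begin{equation}\label{expand}
\sum_{i=1}^N\delta_i=\int\rho_NW-\frac{s_N}{4}\|W\|^2+\Phi_N(U).
\end{equation}
By the variational principle the left side is at most $\int\rho_NW$, so
\begin{equation}\label{upper}
\Phi_N(U_*+W)\le\frac{s_N}{4}\|W\|^2 .
\end{equation}
Our task is to bound $\Phi_N$ from below.

\subsection{Derivation of the sum rule}

Let $\Delta_U$ be Hill's discriminant over the length $L$, and let $D_U=\Delta_U-2$, $D_*=D_{U_*}$. For smooth $U$ we use the following standard facts \cite{mw,marchenko}.
\begin{enumerate}
\item[(i)] $D_U$ is entire of order $1/2$, and its zeros are the $\lambda_i(U)$, with multiplicity. For odd $n$ the interval $(\lambda_n,\lambda_{n+1})$ contains an antiperiodic eigenvalue, where $D_U=-4$. If the $n$th gap is closed, this is the critical point of $D_U$ in the interval.
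\item[(ii)] $\lambda_{2n}$ and $\lambda_{2n+1}$ are equal to $(2\pi n/L)^2+L^{-1}\int U+O(n^{-2})$.
\item[(iii)] For large complex $z$ we have $\Delta_U(z^2)=2\cos Lz+O(e^{L|\mathrm{Im}\,z|}/|z|)$ and $\Delta_U'(z^2)=-Lz^{-1}\sin Lz+O(e^{L|\mathrm{Im}\,z|}/|z|^2)$.
\item[(iv)] As $y\to+\infty$, $\ln D_U(-y^2)=Ly+\frac1{2y}\int U-\frac1{8y^3}\int U^2+O(y^{-4})$.
\end{enumerate}

Introduce
\[
T(\lambda)=\frac{D_*'(\lambda)}{D_*(\lambda)}=\sum_{i\ge1}\frac1{\lambda-\lambda_i^*},\qquad
S_N(\lambda)=\sum_{i=1}^N\frac1{\lambda-\lambda_i^*}.
\]
The zeros of $T$ are real and simple. There is one zero $c_n\in(\lambda_n^*,\lambda_{n+1}^*)$ for each $n\in\cZ$, and $T'(c_n)<0$. Since $\Delta_{U_*}=2\cos pL$ and $dp/d\lambda$ vanishes at $c$, we have $c_M=c$ and $S_N(c)=Ls_N$. All other gaps of $U_*$ are closed, so $D_*(c_n)=-4$ for $n\in\cZ\setminus\{M\}$. From $T(c)=0$ we also get $0<s_N\le s_M$.

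\begin{proposition}\label{p1}
For smooth $U\in\cU$ there are numbers $r_n\ge0$, independent of $N$, such that for all $N\in\cZ$
\begin{equation}\label{sumrule}
\Phi_N(U)=\sum_{n\in\cZ\setminus\{M\}}r_n\big(S_N(c)-S_N(c_n)\big).
\end{equation}
\end{proposition}

\begin{proof}
By (ii), $\sum|\delta_i|<\infty$. By (iv), $D_U/D_*\to1$ as $\lambda\to-\infty$. Hadamard's factorization therefore gives
\begin{equation}\label{prod}
\frac{D_U(\xi)}{D_*(\lambda)}=\prod_{i\ge1}\frac{\xi-\lambda_i(U)}{\lambda-\lambda_i^*}.
\end{equation}
Put
\[
F(\lambda)=\sum_{i\ge1}\frac{\delta_i}{\lambda-\lambda_i^*},\qquad G=\frac FT,\qquad r_n=\frac{F(c_n)}{T'(c_n)},\quad n\in\cZ .
\]

We first find the sign of $r_n$ for $n\ne M$. Such an $n$ is odd. In \eqref{prod} take $\lambda=c_n$, and let $\xi$ be an antiperiodic eigenvalue of $U$ in $(\lambda_n(U),\lambda_{n+1}(U))$. The left side equals $1$. Every factor on the right is positive and has the form $1+y_i$, where
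\begin{equation}\label{y}
y_i=\frac{\xi-c_n-\delta_i}{c_n-\lambda_i^*}.
\end{equation}
Hence $\sum\ln(1+y_i)=0$. On the other hand, $T(c_n)=0$ gives $\sum y_i=-F(c_n)$. Therefore
\begin{equation}\label{rn}
r_n=\frac1{|T'(c_n)|}\sum_{i\ge1}\big(y_i-\ln(1+y_i)\big)\ge0,\qquad n\ne M .
\end{equation}

Next we expand $G$ in partial fractions. At $\lambda_i^*$ it is regular, and its value is the average of the $\delta_j$ with $\lambda_j^*=\lambda_i^*$. Its only possible poles are the $c_n$, with residues $r_n$. Consider the circles $|\lambda|=z_m^2$, $z_m=(2m+\frac12)\pi/L$. On them $|1/T|\le Cz_m$ by (iii), and $|\lambda-\lambda_i^*|\ge z_m/C$ by (ii), for large $m$. Dominated convergence gives $z_m\max|F|\to0$. Thus $G\to0$ on these circles, and
\begin{equation}\label{pf}
G(\lambda)=\sum_{n\in\cZ}\frac{r_n}{\lambda-c_n}.
\end{equation}
The series converges absolutely, because $r_n\ge0$ for $n\ne M$.

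Let $Q=\|U\|^2-\|U_*\|^2$. Taking $\xi=\lambda=-y^2$ in \eqref{prod} we find $\ln(D_U/D_*)=-F+O(y^{-4})$. By (iv), $F(-y^2)=Q/(8y^3)+O(y^{-4})$. Since $T(-y^2)\sim-L/(2y)$, it follows that $-y^2G(-y^2)\to Q/(4L)$. Monotone convergence in \eqref{pf} now yields $\sum r_n=Q/(4L)$. Finally, for $N\in\cZ$,
\[
\sum_{i=1}^N\delta_i=\sum_{i=1}^NG(\lambda_i^*)=-\sum_{n\in\cZ}r_nS_N(c_n).
\]
Adding $s_NQ/4=S_N(c)\sum r_n$ gives \eqref{sumrule}, because the term $n=M$ cancels.
\end{proof}

For $N=M$ all the weights in \eqref{sumrule} are positive. For $n>M$ this holds because $S_M$ decreases on $(\lambda_M^*,\infty)$. For $n<M$ we use $T(c_n)=T(c)=0$ to write
\[
S_M(c_n)=\sum_{i>M}\frac1{\lambda_i^*-c_n}<\sum_{i>M}\frac1{\lambda_i^*-c}=S_M(c).
\]
These weights increase with $n$ for $n>M$, so they are bounded away from zero. For any fixed $N$ the numbers $S_N(c_n)$ are bounded. In particular
\begin{equation}\label{tN}
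t_N=\sup_{n\in\cZ\setminus\{M\}}\frac{\max\{0,S_N(c_n)-S_N(c)\}}{S_M(c)-S_M(c_n)}
\end{equation}
is finite, and $t_M=0$. We conclude that
\begin{equation}\label{ineq}
\Phi_M\ge0,\qquad \Phi_N\ge-t_N\Phi_M,\qquad |\Phi_N|\le C_N\Phi_M .
\end{equation}
Eigenvalues depend continuously on $U\in L^2$, so \eqref{ineq} holds on all of $\cU$.

\subsection{Remainder term}

\begin{proposition}\label{p2}
There is $\eta=\eta(M,\alpha,k)>0$ such that $\Phi_M(U)\ge\eta\,\dist_{L^2}(U,\cT)^2$ for all $U\in\cU$.
\end{proposition}

\begin{proof}
\emph{Step 1: control of the eigenvalues.} We claim that
\begin{equation}\label{rigid}
\delta_i^2\le C_i\,\Phi_M(U)\qquad\text{whenever }\Phi_M(U)<1 .
\end{equation}
By continuity we may take $U$ smooth. Fix an odd $n\neq M$. By \eqref{sumrule} and \eqref{rn}, $y_i-\ln(1+y_i)\le C\Phi_M$, and hence $y_i^2\le C\Phi_M$. By \eqref{y}, $\delta_i-\delta_1=O(\Phi_M^{1/2})$ for each $i$. Choose an odd $N>s_M/s_1$. Then
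\[
\Phi_N-\frac{s_N}{s_1}\Phi_1=\Big(N-\frac{s_N}{s_1}\Big)\delta_1+O(\Phi_M^{1/2}).
\]
The left side is $O(\Phi_M)$ and the coefficient of $\delta_1$ is nonzero. This proves \eqref{rigid}.

\emph{Step 2: the zeros of $\Phi_M$.} Let $\Phi_M(U)=0$. Use the eigenfunctions of $U$ as trial functions for $U+W$, where $\int W=0$. This gives $0\le\Phi_M(U+W)\le l(W)+\frac{s_M}{4}\|W\|^2$ with $l$ linear, which forces $l=0$. By \eqref{ineq}, $\Phi_1(U+W)=O(\|W\|^2)$. Thus $U$ is a critical point of $\Phi_1$, that is,
\begin{equation}\label{el}
\varphi^2+\frac{s_1}{2}U=\mathrm{const},
\end{equation}
where $\varphi>0$ is the normalized lowest eigenfunction for $U$. Then $-\varphi''-(2/s_1)\varphi^3=\mathrm{const}\cdot\varphi$. The positive periodic solutions of this equation are constants and dnoidal waves. So $U$ is constant or has the form $2\tilde\alpha^2\tilde k^2\sn^2(\tilde\alpha x+x_0,\tilde k)+\mathrm{const}$. By \eqref{rigid} and \eqref{prod}, $U$ has the same discriminant as $U_*$, and hence the same three band edges. They determine $\tilde\alpha$, $\tilde k$ and the constant. Therefore $U\in\cT$.

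\emph{Step 3: nondegeneracy.} The functionals $\Phi_M$ and $\Phi_1$ are analytic near $U_*$, since $M,1\in\cZ$. Their Taylor series start with quadratic forms $Q_M$ and $Q_1$ on functions of zero mean, and $|Q_1|\le C_1Q_M$. Second order perturbation theory gives
\[
Q_M(W)=\frac{s_M}{4}\|W\|^2-\sum_{j\le M<l}\frac{|\langle\varphi_l,W\varphi_j\rangle|^2}{\lambda_l^*-\lambda_j^*},
\]
where the double sum is a compact form.

Suppose $Q_M(W)=0$. Then $W$ lies in the kernels of the nonnegative forms $Q_M$ and $C_1Q_M+Q_1$, hence in the kernel of $Q_1$. Let a dot denote the derivative at $U_*$ in the direction $W$. The kernel condition is the linearization of \eqref{el}, namely $2\varphi\dot\varphi+s_1W/2=0$; the constant vanishes because both terms have zero mean. Also $\dot\lambda_1=0$ by \eqref{rigid}, so $(H-\lambda_1^*)\dot\varphi+W\varphi=0$. Using $\varphi^2=s_1\alpha^2\dn^2$ we obtain
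\[
-\dot\varphi''+6\alpha^2k^2\sn^2(\alpha x,k)\,\dot\varphi=\alpha^2(4+k^2)\,\dot\varphi .
\]
This is the two-gap Lam\'e equation at a simple band edge. Its bounded solutions are the multiples of $\sn\cn$ \cite{ww,mw}. Hence $W$ is a multiple of $U_*'$. It follows that $Q_M$ is coercive on the orthogonal complement of $U_*'$.

\emph{Step 4: compactness.} Suppose that $\Phi_M(U_m)<m^{-1}\dist(U_m,\cT)^2$ for a sequence $U_m\in\cU$. The Gagliardo--Nirenberg inequality gives $\lambda_1(U)\ge-C(1+\|U\|^{4/3})$, so $\Phi_M(U)\ge s_M\|U\|^2/8-C$. Thus $U_m$ is bounded and $\Phi_M(U_m)\to0$. Pass to a weakly convergent subsequence. It converges strongly in $H^{-1}$, so the eigenvalues converge. The weak limit therefore has $\Phi_M\le0$ and lies in $\cT$ by Step 2. The norms then converge too, so the convergence is strong.

After translations we may assume that $U_*$ is the point of $\cT$ nearest to $U_m$. Then $W_m=U_m-U_*$ tends to zero and is orthogonal to $U_*'$. Step 3 gives $\Phi_M(U_m)\ge\|W_m\|^2/C$ for large $m$, a contradiction.
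\end{proof}

\section{Ground states}\label{s5}

Let $\cE_*$ be the energy of \eqref{sol}. For an arbitrary admissible state put
\[
r=|\Psi^b|^2-q_0^2,\qquad W=2\mF\gF\,r,\qquad
B=\frac1{2\mB}\big\langle\Psi^b,(H-\lambda_1^*)\Psi^b\big\rangle .
\]
Then $\int r=0$ and $B\ge0$. Moreover $B=0$ only if $\Psi^b=e^{i\kappa}q_0$.

By \eqref{depth} the fermions move in the potential $(U_*+W)/2\mF+\gF a$. Since the orbitals are orthonormal, their energy exceeds its value at \eqref{sol} by at least $(2\mF)^{-1}\sum_{i\le N}\delta_i$. Expand this sum by \eqref{expand}. Its linear term $\gF\int\rho_Nr$ combines with the bosonic terms, again by \eqref{depth}, to give $B+\frac12\gB\|r\|^2$. We arrive at
\begin{equation}\label{main}
\cE-\cE_*\ge B+\frac{\gB-\Gamma}{2}\|r\|^2+\frac{1}{2\mF}\Phi_N(U_*+W).
\end{equation}

\subsection{A condition valid for all particle numbers}

By \eqref{ineq} and \eqref{upper}, the last term of \eqref{main} is at least $-\frac12t_Ns_M\mF\gF^2\|r\|^2$. Hence $\cE-\cE_*\ge B\ge0$ if $\gB\ge(s_N+t_Ns_M)\mF\gF^2$. For $N=M$ this condition is $\gB\ge\Gamma$.

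If $\cE=\cE_*$, then $\Psi^b=e^{i\kappa}q_0$, and the orbitals minimize $\sum_j\langle\Psi_j^f,H\Psi_j^f\rangle$. As $\lambda_N^*<\lambda_{N+1}^*$, they span the same space as $\varphi_1,\dots,\varphi_N$. This proves minimality and uniqueness in Theorem~\ref{t1}\,a) and in Theorem~\ref{t2}.

\subsection{The exact threshold}

Let $N=M$, and let $P$ be the orthogonal projection onto $\ell$-periodic functions. Put $\widetilde W=-2\alpha^2Pr/a$. We have
\[
\big\langle\Psi^b,(H+\widetilde W)\Psi^b\big\rangle\ge N_b\,\lambda_1(U_*+\widetilde W).
\]
Apply \eqref{expand} with $N=1$, using $N_b\rho_1=q_0^2$ and $N_bs_1=a/\alpha^2$. The result is
\begin{equation}\label{bos}
B\ge\frac b2\|Pr\|^2+\frac{N_b}{2\mB}\Phi_1(U_*+\widetilde W).
\end{equation}
For an $\ell$-periodic potential, $\Phi_1$ has the same value on the ring as on a single well. By Proposition~\ref{p2} with $M=1$, the last term of \eqref{bos} is nonnegative and vanishes only if $U_*+\widetilde W\in\cT$.

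All elements of $\cT$ are $\ell$-periodic. Proposition~\ref{p2} therefore also gives
\[
\Phi_M(U_*+W)\ge\eta\|(1-P)W\|^2=4\eta\mF^2\gF^2\|(1-P)r\|^2 .
\]
Put $\theta=b/(4\eta\mF\gF^2)$ for $M>1$. For $M=1$ we have $P=1$ and put $\theta=0$. Inserting both estimates in \eqref{main}, we find
\begin{equation}\label{sharp}
\cE-\cE_*\ge\frac{\gB+b-\Gamma}{2}\|r\|^2+\frac{1-\theta}{2\mF}\Phi_M(U_*+W)+\frac{N_b}{2\mB}\Phi_1(U_*+\widetilde W).
\end{equation}
Under the hypothesis of Theorem~\ref{t1}\,c) we have $\theta<1$. So if $\gB\ge\Gamma-b$, all three terms are nonnegative and \eqref{sol} is a ground state.

Suppose now that $\cE=\cE_*$. If $r=0$, then \eqref{main} gives $B=0$, and the state lies on the orbit of \eqref{sol} as before. If $r\ne0$, then $\gB=\Gamma-b$, and both $U_*+W$ and $U_*+\widetilde W$ belong to $\cT$. In particular $Pr=r$. The points $U_*$, $U_*+W$ and $U_*+\widetilde W$ then lie on one straight line and on one sphere of $L^2$, so $W=\widetilde W$. This means $\mF\gF a=-\alpha^2$, or $\VF=0$, and \eqref{crit} gives $\VB=0$. In that case $\cE$ is translation invariant and $|\Psi^b|^2$ is a translate of $q_0^2$. A translation reduces the problem to $r=0$.

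This proves minimality and uniqueness in Theorem~\ref{t1}\,c). The converse follows from part b), which is proved in Section~\ref{s7}.

\section{Examples of ground states}\label{s6}

In all examples $N_f=M$.

\begin{example}[Common lattice]\label{ex1}
For $\VB=\VF=V_0$ the relations \eqref{depth} become
\[
a(\gB-\gF)=\alpha^2\Big(\frac1\mF-\frac1\mB-s_M\gF\Big),\qquad V_0=k^2\Big(\frac{\alpha^2}{\mF}+\gF a\Big).
\]
If $\mB\ge\mF$ and $\gF<0\le\gB$, the first equation has a solution $a>0$ for all $\alpha$, $k$ and $M$. These are the signs for the attractive ${}^{40}$K--${}^{87}$Rb mixture discussed in \cite{kgv}. The state is then the ground state whenever $\gB\ge\Gamma$. By \eqref{crit}, the threshold condition $\gB\ge\Gamma-b$ reads
\[
V_0\,(1-s_M\mF\gF)\ge0 .
\]
For attractive mixtures this is simply $V_0\ge0$. As $\mB\to\infty$ in such a mixture, $a$ has a positive limit and $b\to0$, so Theorem~\ref{t1}\,c) applies to heavy bosons.
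\end{example}

\begin{example}[One and two wells]
For $M=1$ we have $s_1=1/(2\alpha E)$, and \eqref{sol} is the $\dn$--$\dn$ solution of \cite[Example 3]{kgv}. Theorem~\ref{t1} decides its stability on one period for all values of the parameters. For $M=2$ the orbitals are proportional to $\dn$ and $\cn$, and
\[
s_2=\frac1{4\alpha}\Big(\frac1E+\frac1{E-(1-k^2)K}\Big).
\]
\end{example}

\begin{example}[Long rings]
As $M\to\infty$, the sum in \eqref{rho} becomes an integral over the lower band:
\[
s_M\to\frac1\pi\int_0^{\pi/\ell}\frac{dp}{c-\lambda}=\frac1{2\pi}\int_{\alpha^2k^2}^{\alpha^2}\frac{d\lambda}{\sqrt{R(\lambda)}}=\frac{K'}{\pi\alpha}.
\]
Thus \eqref{sol} is the ground state on all long rings if
\[
\gB>\frac{\mF\gF^2K'}{\pi\alpha},
\]
and it is unstable on all long rings if $\gB+b$ is less than the right side. In the hyperbolic limit $k\to1$ the right side tends to $\mF\gF^2/(2\alpha)$. Each well then carries a bright-bright soliton with $\rho_f=\frac\alpha2\sech^2(\alpha x)$. In the trigonometric limit $k\to0$ the right side grows like $\ln(4/k)$, which is the Peierls logarithm.
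\end{example}

\begin{example}[No lattice]
We have $\VB=\VF=0$ exactly when $\gF<0$, $a=\alpha^2/(\mF|\gF|)$ and $\gB=\Gamma-\mF|\gF|/\mB$. If in addition $4\eta\mB|\gF|>1$, the ground states are the translates of the orbit of \eqref{sol}. The mixture then breaks translation symmetry and forms a crystal with one fermion per cell.
\end{example}

\section{Linear and nonlinear stability}\label{s7}

\subsection{Orbital stability}

We follow the argument of Cazenave and Lions \cite{cl}. Suppose that a sequence of initial data approaches the set of ground states, and evaluate the corresponding solutions at arbitrary times. The resulting sequence is bounded in $H^1$, so a subsequence converges weakly in $H^1$ and uniformly. By the conservation laws the limit is admissible and has energy at most $\cE_*$. It is therefore a ground state. The kinetic energies then converge, so the convergence is strong in $H^1$.

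Hence the set of ground states is stable. Together with Section~\ref{s5}, this proves all the stability statements of Theorems~\ref{t1} and~\ref{t2}.

\subsection{Linearized equations}

Replace $\varphi_1,\dots,\varphi_N$ by real orthonormal eigenfunctions $q_1,\dots,q_N$. This does not change the orbit. Write the components of the solution as $(q_j+z_j)e^{-i\omega_jt}$, $j=0,\dots,N$, with $z=u+iv$. The linearized equations are $iz_{j,t}=(L_-z)_j+w_jq_j$, or
\[
u_t=L_-v,\qquad v_t=-L_+u,\qquad (L_+u)_j=(L_-u)_j+w_jq_j .
\]
Here, for $j\ge1$,
\begin{gather*}
(L_-u)_0=\frac{H-\lambda_1^*}{2\mB}u_0,\qquad (L_-u)_j=\frac{H-\lambda_j^*}{2\mF}u_j,\\
w_0=\gB n_b+\gF n_f,\qquad w_j=\gF n_b,\qquad n_b=2q_0u_0,\qquad n_f=2\sum_{j\ge1}q_ju_j .
\end{gather*}
Consequently
\begin{equation}\label{form}
\langle u,L_+u\rangle=\langle u,L_-u\rangle+\frac\gB2\|n_b\|^2+\gF\int n_bn_f .
\end{equation}
Let $X$ be the space of real $u$ with $u_0\perp q_0$ and $u_j\perp q_1,\dots,q_N$ for $j\ge1$. Let $\Pi$ be the orthogonal projection onto $X$; we use the same letter for its components. It commutes with $L_-$, and $L_-$ is positive definite on $X$ because $N\in\cZ$.

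\begin{proposition}\label{p3}
If $\langle u,L_+u\rangle<0$ for some $u\in X\cap H^1$, then the conclusion of Theorem~\ref{t1}\,b) holds.
\end{proposition}

\begin{proof}
Along a curve of admissible states with tangent $u$, the energy equals $\cE_*+\varepsilon^2\langle u,L_+u\rangle+o(\varepsilon^2)$. So \eqref{sol} is not a ground state.

To find a growing mode we use a standard reduction, cf.\ \cite{grillakis}. The operator $L_-^{1/2}\Pi L_+L_-^{1/2}$ on $X$, defined by its quadratic form, is bounded below and has compact resolvent. By hypothesis it has an eigenvalue $-\sigma^2$ with $\sigma>0$. Let $f$ be an eigenfunction. Then $u=L_-^{1/2}f$ and $v=\sigma L_-^{-1/2}f$ satisfy $\sigma u=L_-v$ and $\sigma v=-\Pi L_+u$.

It remains to remove $\Pi$. Add $\zeta_0q_0$ to $z_0=u_0+iv_0$ and $\sum_{l=1}^N\zeta_{lj}q_l$ to $z_j=u_j+iv_j$, where
\[
\zeta_0=\frac{\langle q_0,w_0q_0\rangle}{i\sigma N_b},\qquad
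\zeta_{lj}=\frac{\gF\langle q_l,n_bq_j\rangle}{i\sigma-(\lambda_l^*-\lambda_j^*)/2\mF}.
\]
The number $\zeta_0$ is imaginary and the matrix $(\zeta_{lj})$ is anti-Hermitian. Hence $n_b$ and $n_f$ do not change, and $e^{\sigma t}z$ solves the full linearized equations.

For nonlinear instability we use Lyapunov's series. The exact equation has the form
\[
z_t=Az+A_2(z,z)+A_3(z,z,z),
\]
where $A_2$ and $A_3$ are bounded real multilinear maps on $H^1$. The operator $A$ is a bounded real-linear perturbation of $-iL_-$, which is skew-adjoint for the equivalent norm $\langle z,Hz\rangle^{1/2}$ of $H^1$. Thus $A$ has compact resolvent, and $\|(\tau-A)^{-1}\|\le(\tau-C)^{-1}$ for real $\tau>C$.

Let $\sigma>0$ now be the largest real eigenvalue of $A$, with eigenvector $z^{(1)}$. Then $n\|(n\sigma-A)^{-1}\|$ is bounded for $n\ge2$. We seek a solution $z=\sum_{n\ge1}e^{n\sigma t}z^{(n)}$, which requires
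\[
(n\sigma-A)z^{(n)}=\sum_{i+j=n}A_2(z^{(i)},z^{(j)})+\sum_{i+j+l=n}A_3(z^{(i)},z^{(j)},z^{(l)}),\qquad n\ge2 .
\]
The norms $\|z^{(n)}\|_{H^1}$ are majorized by the Taylor coefficients of the analytic solution $Y(\xi)$, $Y(0)=0$, of $Y=\|z^{(1)}\|_{H^1}\xi+C(Y^2+Y^3)$. So the series converges for sufficiently negative $t$. It defines a solution with $z\ne0$ and $z\to0$ in $H^1$ as $t\to-\infty$. By the conservation laws this solution is admissible.

It does not lie on the orbit of \eqref{sol}. Otherwise its densities would be those of \eqref{sol} at all times. Then $iz_t=L_-z$, and $\|z\|$ would be constant, which is false. The solution thus has a positive distance from the orbit at $t=0$, while it is arbitrarily close to the orbit at earlier times. This is orbital instability.
\end{proof}

We now exhibit negative directions of \eqref{form} in two cases.

\medskip\noindent\textbf{Case I. Displacement of the two species.}
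Let $d=\partial_x\dn^2(\alpha x,k)$, so that $U_*'=-2\alpha^2d$. For real $x_0$, $x_1$ take
\[
u_0=\frac{x_0}{a}\,q_0',\qquad u_j=\frac{x_1}{\alpha^2s_N}\,\Pi q_j' .
\]
The matrix $\langle q_l,q_j'\rangle$ is antisymmetric, so $2\sum_jq_j\Pi q_j'=\rho_N'$. Hence $n_b=x_0d$ and $n_f=x_1d$. Differentiating the eigenvalue equations gives $(H-\lambda_j^*)q_j'=-U_*'q_j$, and similarly for $q_0$. Substituting in \eqref{form} we obtain
\[
\langle u,L_+u\rangle=\frac{\|d\|^2}{2}\Big[(\gB+b)x_0^2+2\gF x_0x_1+\frac{x_1^2}{s_N\mF}\Big].
\]
This form takes negative values exactly when $\gB<\Gamma-b$. Part b) is thus proved for every $N\in\cZ$, and the proof of Theorem~\ref{t1} is complete.

\medskip\noindent\textbf{Case II. Peierls instability.}
Let $N/M\to\nu\ne1$, so that $N$ is odd for large $M$. All constants below are independent of $M$. For a smooth real function $w$ of zero mean take
\[
u_0=\frac{w}{2q_0},\qquad u_j=-2\mF\gF(H-\lambda_j^*)^{-1}\Pi(wq_j).
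\]
Then \eqref{form} gives
\begin{equation}\label{peierls}
\langle u,L_+u\rangle\le C\|w\|_{H^1}^2-2\mF\gF^2\sum_{j\le N<l}\frac{|\langle\varphi_l,w\varphi_j\rangle|^2}{\lambda_l^*-\lambda_j^*}.
\end{equation}

Label the functions \eqref{bloch} by their quasimomenta: $\varphi_{(p)}=L^{-1/2}e^{ipx}h_p(x)$, with $\varphi_{(-p)}=\overline{\varphi_{(p)}}$. The occupied states are those with $|p|\le p_F=\pi(N-1)/L$. The limit $\nu\pi/\ell$ of $p_F$ corresponds to an interior point of the spectrum. Near it, $\lambda$ and the $\ell$-periodic function $h_p$ depend smoothly on $p$, and neither depends on $L$.

The function $f=L\varphi_{(p_F)}^2$ has zero mean by Section~\ref{s3}, and $\|f\|^2\ge L$. Let $w$ be the real or the imaginary part of $f$, whichever has the larger norm. Then $\|w\|_{H^1}^2\le CL$ and $|L^{-1}\int w\bar f|\ge1/2$. For $\kappa\in(2\pi/L)\mathbb Z$ with $0<\kappa\le\kappa_0$, the state $-p_F+\kappa$ is occupied and $p_F+\kappa$ is empty. Their energies differ by at most $C\kappa$, and
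\[
\big\langle\varphi_{(p_F+\kappa)},w\varphi_{(-p_F+\kappa)}\big\rangle=\frac1L\int w\bar f+O(\kappa).
\]
For a small fixed $\kappa_0$ this has modulus at least $1/4$. The sum in \eqref{peierls} is therefore at least $C^{-1}\sum_\kappa\kappa^{-1}$, which is of order $L\ln L$. It dominates $C\|w\|^2_{H^1}$ for large $M$. Proposition~\ref{p3} now completes the proof of Theorem~\ref{t2}.

\section{Conclusions}\label{s8}

The elliptic solutions of the Bose--Fermi equations contain states which obey the Pauli principle for any number of fermions. With one fermion per well they are exact and stable ground states under an explicit condition on the couplings, on rings of every size. For a dense condensate we have found the exact boundary between this regime and exponential instability. One fermion per well is also the only positive filling at which these states can remain stable as the ring grows.

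One range of parameters remains open. The constant $\eta$ comes from a compactness argument and depends on $M$. When the hypothesis of Theorem~\ref{t1}\,c) fails, our results do not decide the interval $\Gamma-b\le\gB<\Gamma$, whose width $b$ is inversely proportional to the boson density. We have also not considered excited condensates or the type B solutions of \cite{kgv}.

\end{document}
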